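# Second-order convergence for control-constrained elliptic problems without assumptions on the unknown solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known $O(h^2)$ error estimates for fully discretized, nonconvex elliptic control problems rest on two hypotheses about the unknown solution. One is the Meyer–Rösch condition on the boundary of its active set. The other is a second-order sufficient condition. We prove that the first is unnecessary and that the second holds for almost every target. For almost every target, every discrete stationary point has state, adjoint state and post-processed control within $O(h^2)$ of those of an exact stationary point. For every target, the same is true after an $O(h^2)$ change of the target. For global minimizers we also bound the distribution of the error constant. An example with smooth data and no algebraic convergence rate shows that exceptional targets exist. The results cover bilinear and additive controls, discretized by piecewise constant or continuous piecewise linear functions.

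## 1. Problem and results

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded convex polytope. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_k$ for the norm of $H^k(\Omega)$. Put $\|v\|_{-1}=\sup\{(v,\phi):\|\phi\|_1\le1\}$.

Fix $\nu>0$ and real numbers $\alpha<\beta$, and let $U=\{u\in L^2(\Omega):\alpha\le u\le\beta\}$. For $\zeta\in L^2(\Omega)$ consider
$$
\min_{u\in U}\ J_\zeta(u)=\int_\Omega L(x,y_u)\,dx-(\zeta,y_u)+\frac\nu2\|u\|^2 ,
$$
where $y_u$ solves
$$
Ay+a(x,y)+u\,b(y)=0\quad\text{in }\Omega .
$$
Either $b(y)=y$ (bilinear control) or $b(y)=-1$ (additive control), so $b'\in\{0,1\}$. The boundary condition is either $\partial_{n_A}y=g$, with $V=H^1(\Omega)$, or $y=0$, with $V=H^1_0(\Omega)$.

We call $\zeta$ the *target*: for $L=\frac12(y-y_d)^2$ it replaces $y_d$ by $y_d+\zeta$. The bilinear Neumann case with $\zeta=0$ is the problem of Casas, Chrysafinos and Mateos [1].

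Our standing assumptions concern only the data.

* **(D1)** $A$ is uniformly elliptic, in divergence form, with Lipschitz coefficients and bilinear form $\mathfrak a$. The homogeneous boundary value problems for $A+1$ and $A^*+1$ have $H^2$ solutions for $L^2$ data. (This is the regularity used in [1]. For symmetric coefficients it follows from convexity [20, §3.2].) In the Neumann case, $g=\partial_{n_A}y_g$ for some $y_g\in H^2(\Omega)$.
* **(D2)** $a$ and $L$ are Carathéodory functions of class $C^2$ in $y$, with $a(\cdot,0),L_y(\cdot,0)\in L^2$ and $L(\cdot,0)\in L^1$. For $y$ in bounded sets, $a_y,a_{yy},L_{yy}$ are bounded and uniformly continuous in $y$, uniformly in $x$.
* **(D3)** $a_y\ge a_0$ for some $a_0\in L^\infty$ with $a_0+b'\alpha\ge0$. In the Neumann case, $a_0+b'\alpha\not\equiv0$.

The adjoint state $\varphi_u\in V$ solves
$$
\mathfrak a(\phi,\varphi_u)+\big((a_y(y_u)+b'u)\varphi_u,\phi\big)=(L_y(y_u)-\zeta,\phi)\qquad\forall\phi\in V. \tag{1}
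$$

Take a quasi-uniform family of conforming simplicial meshes with maximal cell diameter $h$. Let $X_h$ be the continuous piecewise linear functions. The Galerkin method in $X_h\cap V$ defines the discrete state $y_h(u)$, adjoint state $\varphi_h(u)$ and cost $J_{\zeta,h}$. We minimize $J_{\zeta,h}$ over one of two sets:

* $U_h=\{\text{piecewise constant functions in }U\}$, in which case we put $s=1$;
* $U_h=X_h\cap U$, in which case we put $s=3/2$.

Let $P$ and $P_h$ be the $L^2$ metric projections onto $U$ and $U_h$. Both are nonexpansive, and $P$ is pointwise truncation to $[\alpha,\beta]$. Put
$$
q(u)=\nu^{-1}b(y_u)\varphi_u,\qquad q_h(u)=\nu^{-1}b(y_h(u))\varphi_h(u).
$$
The gradients of $J_\zeta$ and $J_{\zeta,h}$ are $\nu(u-q(u))$ and $\nu(u-q_h(u))$. The sets of stationary points are therefore
$$
S(\zeta)=\{u\in U:u=Pq(u)\},\qquad S_h(\zeta)=\{u\in U_h:u=P_hq_h(u)\}.
$$
They contain all local minimizers, where "local" refers to $L^2$.

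The *post-processed control* of $\bar u_h\in S_h(\zeta)$ is $\tilde u_h=Pq_h(\bar u_h)$. For a continuous and a discrete stationary point, with their states and adjoint states, define
$$
E(\bar u,\bar u_h)=\|\bar y-\bar y_h\|+\|\bar\varphi-\bar\varphi_h\|+\|\bar u-\tilde u_h\|+h^{2-s}\|\bar u-\bar u_h\| .
$$
Thus $E\le Ch^2$ means order $2$ for the state, the adjoint state and the post-processed control, and order $s$ for the control itself.

### 1.2 What was known

The existing estimates use two hypotheses on $\bar u$.

* **(AS)** The cells containing both a point where $\bar u\in\{\alpha,\beta\}$ and a point where $\alpha<\bar u<\beta$ have total measure $O(h)$.
* **(SSC)** $J_\zeta''(\bar u)v^2>0$ for every $v\ne0$ in the critical cone
$$
C_{\bar u}=\{v\in L^2:\ v\ge0\text{ where }\bar u=\alpha,\ \ v\le0\text{ where }\bar u=\beta,\ \ J_\zeta'(\bar u)v=0\}.
$$

For piecewise constant controls, Meyer and Rösch [2] proved order $2$ for linear-quadratic problems under a form of (AS). Krumbiegel and Pfefferer [3] extended the method to semilinear equations. Bilinear problems were treated in [4, 5], and Winkler [5] notes that all work on post-processing uses such an assumption. The best result for the present problem is [1, §5]. It gives $E\le Ch^2$ under (AS), (SSC) and $W^{2,p}$ regularity with $p>d$.

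For continuous piecewise linear controls, the control error is $o(h)$ under (SSC) [6]. It is $O(h^{3/2})$ under additional conditions of type (AS) [4, 7, 8].

Hinze's variational discretization [9] avoids (AS) by leaving the control undiscretized. For nonconvex problems it is still analysed under (SSC), including in recent work [10]. Criteria that imply second-order conditions for a particular solution are given in [11, 12, 13].

### 1.3 What is new

The first result concerns the projections alone.

**Theorem 1.** For every $q\in H^2(\Omega)$,
$$
\|Pq-P_hq\|_{-1}\le Ch^2\|q\|_2,\qquad \|Pq-P_hq\|\le Ch^{s}\|q\|_2 .
$$
The constant depends only on $\Omega$ and on the quasi-uniformity of the meshes.

It lets us drop both (AS) and the $W^{2,p}$ hypothesis.

**Theorem 2.** Let $\bar u\in S(\zeta)$ satisfy (SSC). There are $\varepsilon,C>0$ such that $E(\bar u,\bar u_h)\le Ch^2$ for all $h$ and all $\bar u_h\in S_h(\zeta)$ with $\|\bar u_h-\bar u\|\le\varepsilon$.

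The main theorem drops (SSC) as well. We say that a property holds for *almost every target* if it holds outside a set that is null for every nondegenerate Gaussian measure on $L^2(\Omega)$. In particular, it then holds on a dense set.

**Theorem 3.**

**(a)** For every $R$ there is $C_R$ with the following property. If $\|\zeta\|\le R$ and $\bar u_h\in S_h(\zeta)$, then there are $\zeta'$ and $\bar u\in S(\zeta')$ with
$$
\|\zeta'-\zeta\|+E(\bar u,\bar u_h)\le C_Rh^2 .
$$

**(b)** For almost every target $\zeta$, the set $S(\zeta)$ is finite, every local minimizer satisfies (SSC), and
$$
\min_{\bar u\in S(\zeta)}E(\bar u,\bar u_h)\le C_\zeta h^2\qquad\text{for all $h$ and all }\bar u_h\in S_h(\zeta).
$$
The exceptional set does not depend on the discretization.

Part (b) applies to all discrete stationary points, including saddle points. Proposition 12 gives a version for Lebesgue measure on finitely many Fourier coefficients of the target.

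For global minimizers the constant can be quantified.

**Theorem 4.** For almost every target the global minimizer is unique. Moreover, let $(e_k)$ be an orthonormal basis of $L^2(\Omega)$ and let $R>0$. There are $N_0$ and $C$ such that the following holds. Let $N\ge N_0$, $0<p<1$, $\sigma>0$ and $\|\zeta_0\|+\sigma\sqrt N\le R$. Put $\zeta=\zeta_0+\sum_{k\le N}\xi_ke_k$, where the $\xi_k$ are independent and uniform on $[-\sigma,\sigma]$. With probability at least $1-p$, the global minimizer $\bar u$ is unique and
$$
E(\bar u,\bar u_h)\le \frac{CN^2}{\sigma p}\,h^2
$$
for all $h$ and all discrete global minimizers $\bar u_h$.

In §7 we show that (AS) can fail badly, and that "almost every" cannot be replaced by "every" in Theorem 3(b). To my knowledge Theorems 1–4 are new, and Theorem 2 is new even for the linear-quadratic problem of [2].

Several ideas come from elsewhere.

* Lemma 5 was suggested by the fact that the truncation of a $W^{2,1}$ function has a measure as its Hessian [14].
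* The decay argument in §2 is a nonlinear version of the one for inverses of band matrices [15].
* Lemma 9 is an instance of a known relation between error bounds and quadratic growth [16].
* The use of Sard's theorem for generic optimality conditions in finite dimensions is classical [17]. We combine it with Minty's change of variables [18].
* Perturbing one coordinate at a time, as in §6, is familiar from smoothed analysis [19].

## 2. Proof of Theorem 1

A level set of $q$ may cut a fixed fraction of all cells. We show that the cut cells nevertheless have total weight $O(h)$ when each is weighted by the slope of $q$.

Extend $q$ and all test functions to $\mathbb R^d$ by a bounded extension operator. In the next two lemmas, norms and integrals are over $\mathbb R^d$.

**Lemma 5.** Let $q\in H^2$, $0\le\phi\in H^1$, $t\in\mathbb R$ and $\delta>0$. Then
$$
\int_{\{|q-t|\le\delta|\nabla q|\}}|\nabla q|\,\phi\,dx\le C\delta\|q\|_2\|\phi\|_1 ,
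$$
where $C$ depends only on $d$.

*Proof.* By density we may take $\phi$ smooth with compact support. For $\epsilon>0$ put
$$
W=\big((q-t)^2+\delta^2|\nabla q|^2+\epsilon^2\big)^{1/2},\qquad \Theta=\frac{q-t}{W}.
$$
Then $|\Theta|\le1$ and $\Theta\in H^1_{\rm loc}$. Since $\delta^2|q-t||\nabla q|^2\le W^3$, the chain rule gives
$$
\nabla\Theta\cdot\nabla q=\frac{(\delta^2|\nabla q|^2+\epsilon^2)|\nabla q|^2-\delta^2(q-t)\,D^2q\nabla q\cdot\nabla q}{W^3}\ge\frac{\delta^2|\nabla q|^4}{W^3}-|D^2q| .
$$
Integration by parts gives $\int\phi\,\nabla\Theta\cdot\nabla q=-\int\Theta\,(\phi\Delta q+\nabla\phi\cdot\nabla q)$. Hence
$$
\int\frac{\delta^2|\nabla q|^4}{W^3}\,\phi\le\int\big(|D^2q|+|\Delta q|\big)\phi+\int|\nabla q||\nabla\phi|\le C\|q\|_2\|\phi\|_1 .
$$
Let $\epsilon\downarrow0$. On $\{|q-t|\le\delta|\nabla q|\}$, the integrand on the left increases to a limit that is at least $2^{-3/2}\delta^{-1}|\nabla q|\phi$. Monotone convergence finishes the proof. ∎

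Since $d\le3$, $q$ is continuous. Let $B(x,r)$ denote the closed ball, and define
$$
\kappa_r(x)=\begin{cases}\operatorname{osc}_{B(x,r)}q&\text{if $q$ takes the value $\alpha$ or $\beta$ in }B(x,r),\\ 0&\text{otherwise.}\end{cases}
$$
If $B(x',r')\subset B(x,r)$, then $\kappa_{r'}(x')\le\kappa_r(x)$.

**Lemma 6.** For all $r>0$ and $\phi\in H^1$,
$$
\int\kappa_r|\phi|\le Cr^2\|q\|_2\|\phi\|_1,\qquad\|\kappa_r\|\le C(r^{3/2}+r^2)\|q\|_2 .
$$

*Proof.* Put $\omega(x)=\max_{z\in B(x,r)}|q(z)-q(x)-\nabla q(x)\cdot(z-x)|$. Let $G(x)$ be the mean of $\nabla q$ over $B(x,r)$. Apply Poincaré's inequality and the embedding $H^2\subset C^0$, scaled to this ball, to the function $z\mapsto q(z)-G(x)\cdot z$. This gives
$$
\omega(x)\le Cr^{2-d/2}\|D^2q\|_{L^2(B(x,r))}+r|G(x)-\nabla q(x)| .
$$
By Fubini's theorem and the bound $\|G-\nabla q\|\le r\|D^2q\|$, we get $\|\omega\|\le Cr^2\|q\|_2$.

On $B(x,r)$ we have $|q-q(x)|\le r|\nabla q(x)|+\omega(x)$. Suppose $\kappa_r(x)>0$. If $\omega(x)>r|\nabla q(x)|$, then $\kappa_r(x)\le4\omega(x)$. Otherwise $\kappa_r(x)\le4r|\nabla q(x)|$, and $x$ belongs to
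$$
\Sigma=\{|q-\alpha|\le2r|\nabla q|\}\cup\{|q-\beta|\le2r|\nabla q|\}.
$$
Therefore
$$
\kappa_r\le4r|\nabla q|\mathbf 1_\Sigma+4\omega .
$$
Lemma 5 with weight $|\phi|$ gives the first estimate. With weight $|\nabla q|\in H^1$ it gives $\int_\Sigma|\nabla q|^2\le Cr\|q\|_2^2$, and hence the second. ∎

Call a cell $T$ *cut* if $q(T)$ contains $\alpha$ or $\beta$. On an uncut cell, $P$ is affine on the interval $q(T)$. On a cut cell, the interval $P(q(T))$ has length at most $\kappa_h(x)$ for every $x\in T$.

### Piecewise constant controls

Let $\Pi_h$ be the cellwise mean. Then $P_hq=P\Pi_hq$, so $\|Pq-P_hq\|\le\|q-\Pi_hq\|\le Ch\|q\|_1$.

On an uncut cell, $\Pi_hPq=P\Pi_hq$. On a cut cell both numbers lie in $P(q(T))$. Thus $|\Pi_hPq-P\Pi_hq|\le\kappa_h$, and
$$
|(Pq-P_hq,\phi)|\le|(Pq-\Pi_hPq,\ \phi-\Pi_h\phi)|+\int_\Omega\kappa_h|\phi|\le Ch^2\|q\|_2\|\phi\|_1 .
$$
Here we used $|\nabla Pq|\le|\nabla q|$ and Lemma 6.

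### Continuous piecewise linear controls

In this case $P_h$ is nonlocal. Let $I_h$ be nodal interpolation, and put $v=I_hPq$ and $w=P_hI_hq$. Distinguishing cut and uncut cells as before, and using that $P_h$ is nonexpansive, we have
$$
|Pq-v|\le|q-I_hq|+\kappa_h,\qquad\|P_hq-w\|\le\|q-I_hq\|\le Ch^2\|q\|_2 .
$$
By Lemma 6, both estimates of Theorem 1 follow once we prove
$$
|w-v|\le C\sum_{k\ge0}\vartheta^k(k+1)^d\,\kappa_{(k+2)h}\quad\text{in }\Omega,\qquad\vartheta=\frac{d+1}{d+2}. \tag{2}
$$

Let $x_i$ be the nodes and $\psi_i$ the hat functions, and put $m_i=\int\psi_i\simeq h^d$. For $z\in X_h$ with nodal values $z_i$, set
$$
|z|_h^2=\sum_im_iz_i^2,\qquad(Mz)_i=(z,\psi_i)/m_i .
$$
Then $(Mz)_i$ is a convex combination of values $z_j$ with $|x_j-x_i|\le h$. The operator $M$ is self-adjoint for $|\cdot|_h$, and its quadratic form is $\|z\|^2$. The formula
$$
\int_Tz^2=\frac{|T|}{(d+1)(d+2)}\Big(\sum_{x_i\in T}z_i^2+\Big(\sum_{x_i\in T}z_i\Big)^2\Big)
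$$
shows that its spectrum lies in $[\frac1{d+2},1]$. So $I-M$ has norm at most $\vartheta$, and the map
$$
F(z)_i=P\big(z_i-(M(z-I_hq))_i\big)
$$
is a contraction. Its fixed point lies in $U_h$ and satisfies $(z-I_hq,z'-z)\ge0$ for all $z'\in U_h$. Hence the fixed point is $w$.

Put $\delta^k=F^{k+1}(v)-F^k(v)$, so that $w-v=\sum_{k\ge0}\delta^k$. We claim that
$$
|\delta^0_j|\le\kappa_h(x_j). \tag{3}
$$
With $n=q-Pq$ we have
$$
F(v)_j=P\big(v_j+(MI_hn)_j\big),\qquad v_j=P\big(v_j+n(x_j)\big).
$$
Since $t\mapsto t-Pt$ is 1-Lipschitz, $|\delta_j^0|\le\operatorname{osc}_{B(x_j,h)}q$. If $q$ avoids $\alpha$ and $\beta$ on this ball, one of three cases holds throughout the ball:

* $n=0$;
* $n<0$ and $v_j=\alpha$;
* $n>0$ and $v_j=\beta$.

In each case $\delta_j^0=0$. This proves (3).

Because $P$ is monotone and 1-Lipschitz, $\delta^k=D_k(I-M)\delta^{k-1}$ for some diagonal matrix $D_k$ with entries in $[0,1]$. Thus $\delta^k=H_k\delta^0$ for a matrix $H_k$ of norm at most $\vartheta^k$. Its entries satisfy
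$$
|(H_k)_{ij}|\le(m_j/m_i)^{1/2}\vartheta^k\le C\vartheta^k ,
$$
and they vanish when $|x_i-x_j|>kh$. Each row therefore has at most $C(k+1)^d$ nonzero entries.

If $x$ lies in a cell with vertex $x_i$ and $|x_i-x_j|\le kh$, then $\kappa_h(x_j)\le\kappa_{(k+2)h}(x)$. By (3),
$$
|\delta^k(x)|\le C\vartheta^k(k+1)^d\kappa_{(k+2)h}(x).
$$
This proves (2) and Theorem 1. ∎

## 3. The post-processed control is almost stationary

Dividing the cost by $\nu$, we assume $\nu=1$ from now on. We fix $R$ and consider targets with $\|\zeta\|\le R$. In this section, constants depend only on the data, on $R$ and on the quasi-uniformity of the meshes. We drop the index $\zeta$ when it is fixed.

We use three standard facts, the first two uniformly for $u\in U$.

* **(F1)** $\|y_u\|_2+\|\varphi_u\|_2\le C$.
* **(F2)** $\|y_u-y_h(u)\|+\|\varphi_u-\varphi_h(u)\|\le Ch^2$, and $\|y_u-y_h(u)\|_{L^\infty}\le Ch^{2-d/2}$.
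* **(F3)** The control-to-state map, $J$ and $J_h$ are of class $C^2$ on $L^2$-neighbourhoods of $U$, with the gradients stated in §1.1.

For the bilinear Neumann problem see [1, Theorems 2.5, 2.6, 2.9 and Lemmas 3.2, 4.2, 4.4]. For the other cases see [10, 21, 22]. The estimates are uniform in $u$ because $y\mapsto a(x,y)+u(x)b(y)$ is monotone, with bounds independent of $u\in U$. The target enters only through the $L^2$ norm of the right side of (1).

Since $H^2(\Omega)$ is an algebra, (F1) and (F2) give
$$
\|q(u)\|_2\le C,\qquad\|q(u)-q_h(u)\|\le Ch^2\qquad(u\in U). \tag{4}
$$

**Lemma 7.** Let $u,v\in U$ and $z=y_v-y_u$. Then
$$
\|z\|_1+\|\varphi_v-\varphi_u\|_1+\|q(v)-q(u)\|_1\le C\|v-u\|_{-1}. \tag{5}
$$
Moreover,
$$
J(v)-J(u)=J'(u)(v-u)+\tfrac12\|v-u\|^2+\rho,\qquad|\rho|\le C\min\big\{\|v-u\|_{-1}^2,\ \|v-u\|\,\|z\|\big\}. \tag{6}
$$

*Proof.* For $d\le3$ we have $\|f\phi\|_1\le C\|f\|_2\|\phi\|_1$. By (D3), the forms $\mathfrak a(\cdot,\cdot)+(c\,\cdot,\cdot)$ with $c\ge a_0+b'\alpha$ are uniformly coercive on $V$.

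Subtracting the state equations gives
$$
\mathfrak a(z,\phi)+\big(a(y_v)-a(y_u)+b'vz,\phi\big)=-(v-u,\,b(y_u)\phi). \tag{7}
$$
Taking $\phi=z$ bounds $\|z\|_1$. The difference $\chi=\varphi_v-\varphi_u$ satisfies
$$
\begin{aligned}
\mathfrak a(\phi,\chi)+\big((a_y(y_v)+b'v)\chi,\phi\big)={}&\big(L_y(y_v)-L_y(y_u)-(a_y(y_v)-a_y(y_u))\varphi_u,\ \phi\big)\\&-b'(v-u,\varphi_u\phi).
\end{aligned}
$$
Taking $\phi=\chi$ gives $\|\chi\|_1\le C(\|z\|+\|v-u\|_{-1})$. Finally, $q(v)-q(u)=b(y_v)\chi+b'z\varphi_u$. This proves (5).

Now take $\phi=\varphi_u$ in (7) and $\phi=z$ in (1), and subtract. This yields the identity in (6), with
$$
\rho=\int_\Omega\big[L(y_v)-L(y_u)-L_y(y_u)z\big]-\big(a(y_v)-a(y_u)-a_y(y_u)z,\ \varphi_u\big)-b'(v-u,z\varphi_u).
$$
Thus $|\rho|\le C\|z\|^2+|(v-u,z\varphi_u)|$. Both bounds follow from (5) and (F1). ∎

For $\delta\ge0$, call $u\in U$ *$\delta$-stationary* for $J_\zeta$ if
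$$
J_\zeta'(u)(v-u)\ge-\delta\|v-u\|\qquad\forall v\in U .
$$

**Proposition 8.** Let $\bar u_h\in S_h(\zeta)$. Then $\tilde u_h$ is $Ch^2$-stationary for $J_\zeta$, and
$$
\|\tilde u_h-\bar u_h\|_{-1}\le Ch^2,\qquad\|\tilde u_h-\bar u_h\|\le Ch^s. \tag{8}
$$
For every $\zeta'$ and every $\bar u\in S(\zeta')$,
$$
E(\bar u,\bar u_h)\le C\big(h^2+\|\bar u-\tilde u_h\|+\|\zeta'-\zeta\|\big). \tag{9}
$$

*Proof.* Put $\hat q=q(\bar u_h)$ and $\bar q_h=q_h(\bar u_h)$. We have $\tilde u_h-\bar u_h=P\bar q_h-P_h\bar q_h$. By (4), this differs from $P\hat q-P_h\hat q$ by at most $Ch^2$ in $L^2$. Theorem 1 now gives (8).

By (4), (5) and (8),
$$
\|q(\tilde u_h)-\bar q_h\|\le\|q(\tilde u_h)-\hat q\|+\|\hat q-\bar q_h\|\le Ch^2 .
$$
Since $(\tilde u_h-\bar q_h,v-\tilde u_h)\ge0$ for all $v\in U$, the control $\tilde u_h$ is $Ch^2$-stationary.

By (8), both $\|\bar u-\bar u_h\|_{-1}$ and $h^{2-s}\|\bar u-\bar u_h\|$ are at most $C(h^2+\|\bar u-\tilde u_h\|)$. The state and adjoint errors are then bounded by (5) and (F2). By (1), changing the target changes the adjoint state by at most $C\|\zeta'-\zeta\|$. This proves (9). ∎

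## 4. Proof of Theorem 2

Call $\bar u\in S(\zeta)$ *regular* if there is $m\in\mathbb N$ such that
$$
u\text{ is $\delta$-stationary and }\|u-\bar u\|\le1/m\quad\Longrightarrow\quad\|u-\bar u\|\le m\delta. \tag{10}
$$

**Lemma 9.** A stationary point that satisfies (SSC) is regular. A regular local minimizer satisfies (SSC).

*Proof.* Suppose $\bar u$ satisfies (SSC) but is not regular. Then there are $\delta_k$-stationary points $u_k$ with $0<t_k=\|u_k-\bar u\|\to0$ and $\delta_k/t_k\to0$. Along a subsequence, $v_k=(u_k-\bar u)/t_k\rightharpoonup v$.

The quotients $(q(u_k)-q(\bar u))/t_k$ converge weakly to $q'(\bar u)v$ by (F3). They are bounded in $H^1$ by (5), so they converge strongly in $L^2$. Testing $\delta_k$-stationarity with $\bar u$ gives
$$
\frac{J'(\bar u)v_k}{t_k}+1-\Big(\frac{q(u_k)-q(\bar u)}{t_k},v_k\Big)\le\frac{\delta_k}{t_k}.
$$
The first term is nonnegative, and this inequality shows that it is bounded. Hence $J'(\bar u)v=0$. The sign conditions pass to weak limits, so $v\in C_{\bar u}$. The inequality also gives $(q'(\bar u)v,v)\ge1$. Thus $v\ne0$ and
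$$
J''(\bar u)v^2=\|v\|^2-(q'(\bar u)v,v)\le0,
$$
which contradicts (SSC).

Conversely, let $\bar u$ be regular and minimize $J$ on $X=\{u\in U:\|u-\bar u\|\le\varepsilon\}$, where $\varepsilon\le1/m$. Take $u\in U$ with $0<t=\|u-\bar u\|<\varepsilon/2$, and any $\Delta>J(u)-J(\bar u)$.

Ekeland's principle [23] gives $v\in X$ with $\|v-u\|\le t/2$ that minimizes $J+(2\Delta/t)\|\cdot-v\|$ on $X$. Since $\|v-\bar u\|<\varepsilon$, the point $v$ is $(2\Delta/t)$-stationary. By (10), $t/2\le\|v-\bar u\|\le2m\Delta/t$. Therefore
$$
J(u)-J(\bar u)\ge\frac1{4m}\|u-\bar u\|^2 .
$$
By Taylor's formula, $J''(\bar u)w^2\ge\|w\|^2/(2m)$ for every $w\in C_{\bar u}$ such that $\bar u+\tau w\in U$ for small $\tau>0$.

These directions are dense in $C_{\bar u}$. Indeed, any $w\in C_{\bar u}$ vanishes where $\bar u\ne q(\bar u)$. Truncate it at $\pm k$, set it to zero where $0<\operatorname{dist}(\bar u,\{\alpha,\beta\})<1/k$, and let $k\to\infty$. So (SSC) holds. ∎

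*Proof of Theorem 2.* By Lemma 9, (10) holds for some $m$. Take $\varepsilon=1/(2m)$. For small $h$, (8) gives $\|\tilde u_h-\bar u\|\le1/m$. Proposition 8 and (10) then give $\|\tilde u_h-\bar u\|\le Cmh^2$, and (9) gives the claim. For $h$ bounded away from zero the claim holds because $E$ is bounded, by (9). ∎

*Remark.* The paper [1] also allows $\beta=\infty$. In its setting, if $\bar u_h\to\bar u$ in $L^2$, then $q_h(\bar u_h)$ is bounded in $L^\infty$ [1, Corollaries 3.3 and 4.5]. A large finite upper bound is then inactive for $\bar u$, $\bar u_h$ and $\tilde u_h$, so Theorem 2 applies to such sequences too.

## 5. Proof of Theorem 3

Fix an orthonormal basis $(e_k)$ of $L^2(\Omega)$. Let $\pi$ be the orthogonal projection onto $Z=\operatorname{span}(e_1,\dots,e_N)$. We first show that the nonconvexity of the problem is confined to finitely many components of the state.

**Lemma 10.** There are $N_0$ and $K$ such that, for all $N\ge N_0$, $\|\zeta\|\le R$ and $u,v\in U$,
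$$
J_\zeta(v)-J_\zeta(u)\ge J_\zeta'(u)(v-u)+\tfrac14\|v-u\|^2-K\|\pi(y_v-y_u)\|^2. \tag{11}
$$

*Proof.* By Rellich's theorem, $\epsilon_N=\sup_{\|z\|_1\le1}\|z-\pi z\|$ tends to $0$ as $N\to\infty$. With $z=y_v-y_u$, (5) and (6) give
$$
|\rho|\le C_1\|v-u\|\,\|\pi z\|+C_2\epsilon_N\|v-u\|^2\le\big(\tfrac18+C_2\epsilon_N\big)\|v-u\|^2+2C_1^2\|\pi z\|^2 .
$$
Take $K=2C_1^2$, and choose $N_0$ so that $C_2\epsilon_N\le\frac18$ for $N\ge N_0$. ∎

From now on $N\ge N_0$. The next lemma converts an arbitrary small residual into a small change of the target within $Z$.

**Lemma 11.** Let $\|\zeta\|\le R$, and let $u$ be $\delta$-stationary for $J_\zeta$. There are $\zeta'\in\zeta+Z$ and $u'\in S(\zeta')$ with
$$
\|u'-u\|\le4\delta,\qquad\|\zeta'-\zeta\|\le C\delta .
$$

*Proof.* Let $u'$ minimize $v\mapsto J_\zeta(v)+K\|\pi(y_v-y_u)\|^2$ over $U$. A minimizer exists because $U$ is weakly compact and, by (5), weak convergence of controls implies strong convergence of states. Comparing $u'$ with $u$ and using (11), we get
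$$
0\ge-\delta\|u'-u\|+\tfrac14\|u'-u\|^2 .
$$
Hence $\|u'-u\|\le4\delta$. The first-order condition at $u'$ says that $u'\in S(\zeta')$ for
$$
\zeta'=\zeta-2K\pi(y_{u'}-y_u).
$$
The bound on $\zeta'-\zeta$ follows from (5). ∎

*Proof of Theorem 3(a).* By Proposition 8, Lemma 11 applies to $u=\tilde u_h$ with $\delta=Ch^2$. Take $\bar u=u'$ and use (9). ∎

Call a target $\zeta$ *regular* if every point of $S(\zeta)$ is regular.

**Proposition 12.** Let $\zeta_0\in L^2(\Omega)$. For Lebesgue-almost every $\xi\in Z$ with $\|\zeta_0+\xi\|<R$, the target $\zeta_0+\xi$ is regular.

*Proof.* Define
$$
\mathcal M=\{(u,\xi)\in U\times Z:\ \|\zeta_0+\xi\|\le R,\ u\in S(\zeta_0+\xi)\},\qquad\eta(u,\xi)=\xi+2K\pi y_u\in Z .
$$

Take $(u,\xi),(u',\xi')\in\mathcal M$, with images $\eta,\eta'$, and put $z=y_{u'}-y_u$. Write (11) at each of the two stationary points, with the other as $v$, and add. The result is
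$$
(\xi'-\xi,\pi z)\ge\tfrac12\|u'-u\|^2-2K\|\pi z\|^2 .
$$
By (5),
$$
\tfrac12\|u'-u\|^2\le(\eta'-\eta,\pi z)\le C\|\eta'-\eta\|\,\|u'-u\| .
$$
Since $\xi'-\xi=\eta'-\eta-2K\pi z$, it follows that
$$
\|u'-u\|+\|\xi'-\xi\|\le C\|\eta'-\eta\|. \tag{12}
$$

So $\eta(u,\xi)\mapsto\xi$ is a well-defined Lipschitz map on $\eta(\mathcal M)\subset Z$. Extend it to a Lipschitz map $f:Z\to Z$. Let $B$ be the set where $f$ is not differentiable or $Df$ is singular. By Rademacher's theorem and the area formula [24, Chapter 3], $f(B)$ is Lebesgue null.

Fix $\xi\notin f(B)$ with $\|\zeta_0+\xi\|<R$. Let $\bar u\in S(\zeta_0+\xi)$ and $\bar\eta=\eta(\bar u,\xi)$. Since $f(\bar\eta)=\xi$, the derivative $Df(\bar\eta)$ exists and is invertible. Hence
$$
\|\eta-\bar\eta\|\le C'\|f(\eta)-\xi\|\qquad\text{for $\eta$ near }\bar\eta. \tag{13}
$$

Suppose $\bar u$ is not regular. Then there are $\delta_k$-stationary points $u_k$ with $k\delta_k<\|u_k-\bar u\|\le1/k$. Lemma 11 gives $\xi_k\in Z$ and $u_k'\in S(\zeta_0+\xi_k)$ with
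$$
\|u_k'-u_k\|+\|\xi_k-\xi\|\le C\delta_k .
$$
For large $k$ we have $(u_k',\xi_k)\in\mathcal M$, and $\eta_k=\eta(u_k',\xi_k)\to\bar\eta$. By (12) and (13),
$$
\|u_k-\bar u\|\le C\delta_k+C\|\eta_k-\bar\eta\|\le C\delta_k+CC'\|\xi_k-\xi\|\le C''\delta_k .
$$
This contradicts $k\delta_k<\|u_k-\bar u\|$. ∎

*Proof of Theorem 3(b).* We show that regular targets have all the stated properties, and then that almost every target is regular.

Let $u$ be $\delta$-stationary and put $v=Pq(u)$. Adding the inequalities
$$
(u-q(u),v-u)\ge-\delta\|v-u\|,\qquad(v-q(u),u-v)\ge0
$$
gives $\|u-Pq(u)\|\le\delta$. By (4), $q(U)$ is relatively compact in $L^2$. So every sequence of $\delta_k$-stationary points with $\delta_k\to0$ has a subsequence that converges to a point of $S(\zeta)$. In particular, $S(\zeta)$ is compact. It is nonempty because a global minimizer exists.

Now let $\zeta$ be regular. By (10) with $\delta=0$, the points of $S(\zeta)$ are isolated, so $S(\zeta)$ is finite. By Lemma 9, every local minimizer satisfies (SSC). Moreover,
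$$
\operatorname{dist}(u,S(\zeta))\le C_\zeta\,\delta\qquad\text{for every $\delta$-stationary }u. \tag{14}
$$
If (14) failed, there would be $\delta_k$-stationary points with $\operatorname{dist}(u_k,S(\zeta))>k\delta_k$. Since $U$ is bounded, $\delta_k\to0$. A subsequence would converge to some $\bar u\in S(\zeta)$, contradicting (10). Applying (14) to $\tilde u_h$ and using Proposition 8 gives the error estimate.

Let $\mathcal N$ be the set of targets that are not regular. Its definition does not involve the discretization. For a regular target, one $m$ works for all the finitely many stationary points. So $\mathcal N$ is the intersection over $m$ of the projections to the $\zeta$ variable of the Borel sets
$$
\{(\zeta,\bar u,u,\delta):\ \bar u\in S(\zeta),\ u\text{ is $\delta$-stationary for }J_\zeta,\ m\delta<\|u-\bar u\|\le1/m\}.
$$
Thus $\mathcal N$ is an analytic set. It is therefore measurable for every completed Borel probability measure [25, Theorem 21.10].

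Let $\mu$ be a nondegenerate Gaussian measure, and choose for $(e_k)$ an eigenbasis of its covariance. Then $\mu$ is a product measure on $Z\times Z^\perp$, and its first factor has a Lebesgue density. Proposition 12 and Fubini's theorem give $\mu(\mathcal N\cap\{\|\zeta\|<R\})=0$. Since $R$ is arbitrary, $\mu(\mathcal N)=0$. ∎

## 6. Proof of Theorem 4

We first compare costs. No nondegeneracy is assumed here.

**Proposition 13.** Let $\|\zeta\|\le R$ and $\bar u\in S(\zeta)$, and let $\bar u_h$ be a discrete global minimizer. Then
$$
J(\tilde u_h)-J(\bar u)\le C_Rh^2\big(h^2+\|\tilde u_h-\bar u\|\big).
$$

*Proof.* For $q\in L^2$ put $\ell(q;u)=\frac12\|u\|^2-(q,u)$, and let
$$
\Psi(q)=\min_U\ell(q;\cdot)=\ell(q;Pq),\qquad\Psi_h(q)=\min_{U_h}\ell(q;\cdot)=\ell(q;P_hq).
$$
Since $\ell(q';Pq')\le\ell(q';Pq)$, we have
$$
0\le\ell(q;Pq')-\Psi(q)\le(q'-q,Pq'-Pq)\le\|q'-q\|^2. \tag{15}
$$
Also $\ell(q;Pq')=\Psi(q')-(q-q',Pq')$, so (15) shows that $\Psi$ has gradient $-P$. The same statements hold for $\Psi_h$ and $P_h$. Hence $D=\Psi_h-\Psi$ has gradient $P-P_h$.

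Put $\bar q=q(\bar u)$, $\hat q=q(\bar u_h)$, $\bar q_h=q_h(\bar u_h)$ and $w=P_h\bar q$. The segment from $\bar q$ to $\hat q$ is bounded in $H^2$. Theorem 1 therefore gives
$$
|D(\bar q)-D(\hat q)|\le Ch^2\|\bar q-\hat q\|_1. \tag{16}
$$

Formula (6) can be written as
$$
J(v)-J(u)=\ell(q(u);v)-\ell(q(u);u)+O(\|v-u\|_{-1}^2).
$$
Apply it to $(u,v)=(\bar u,w)$, using Theorem 1. Then apply it to $(u,v)=(\bar u_h,\tilde u_h)$, using (4), (8) and (15). This gives
$$
J(w)-J(\bar u)=D(\bar q)+O(h^4),\qquad J(\tilde u_h)-J(\bar u_h)=-D(\hat q)+O(h^4).
$$
By (4), $J-J_h$ is Lipschitz on $U$ with constant $Ch^2$. Since $J_h(\bar u_h)\le J_h(w)$,
$$
J(\bar u_h)-J(w)\le Ch^2\|\bar u_h-w\|\le Ch^2\|\bar q_h-\bar q\|\le Ch^2\big(h^2+\|\hat q-\bar q\|\big).
$$
Adding these three relations and using (16), we get
$$
J(\tilde u_h)-J(\bar u)\le Ch^2\big(h^2+\|\hat q-\bar q\|_1\big).
$$
Finally, $\|\hat q-\bar q\|_1\le C(h^2+\|\tilde u_h-\bar u\|)$ by (5) and (8). ∎

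Suppose now that a global minimizer $\bar u$ satisfies, for some $\Gamma\ge1$,
$$
\|v-\bar u\|^2\le\Gamma\,\big(J_\zeta(v)-J_\zeta(\bar u)\big)\qquad\forall v\in U. \tag{17}
$$
Then it is the only global minimizer. By Proposition 13, $t=\|\tilde u_h-\bar u\|$ satisfies $t^2\le C\Gamma h^2(h^2+t)$, so $t\le C\Gamma h^2$. By (9),
$$
E(\bar u,\bar u_h)\le C\,\Gamma h^2\qquad\text{for all }h. \tag{18}
$$
It remains to bound $\Gamma$ for a random target.

Let $Y=\sup_U\|y_u\|$. The function $\Phi(\zeta)=-\min_UJ_\zeta$ is a supremum of affine functions with slopes $y_u$. So it is convex and $Y$-Lipschitz. For $\Lambda>0$ define the closed sets
$$
G_{k,\Lambda}=\{\zeta:\ \Phi(\zeta+re_k)+\Phi(\zeta-re_k)-2\Phi(\zeta)\le\Lambda r^2\ \ \forall r\in\mathbb R\}.
$$

**Step 1. On each line parallel to $e_k$, the complement of $G_{k,\Lambda}$ has length at most $12Y/\Lambda$.**

The second derivative of $\Phi$ along the line is a nonnegative measure $\tau$ of mass at most $2Y$. The second difference at $t$ with step $r>0$ is at most $r\,\tau((t-r,t+r))$. So each point of the complement is the centre of an open interval $I$ with $|I|<2\tau(I)/\Lambda$. Any compact subset of the complement is covered by the triples of finitely many disjoint intervals of this kind. Its length is therefore at most $3\cdot(2/\Lambda)\cdot2Y$.

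**Step 2. If $\|\zeta\|\le R$ and $\zeta\in\bigcap_{k\le N}G_{k,\Lambda}$, then (17) holds with $\Gamma=4+16KN\Lambda$.**

Let $\bar u$ be a global minimizer, let $v\in U$, and put $\Delta=J_\zeta(v)-J_\zeta(\bar u)$. We have
$$
\Phi(\zeta+re_k)\ge-J_\zeta(v)+r(e_k,y_v),\qquad\Phi(\zeta-re_k)\ge-J_\zeta(\bar u)-r(e_k,\bar y).
$$
Hence $r(e_k,y_v-\bar y)-\Delta\le\Lambda r^2$ for all $r$, which means $(e_k,y_v-\bar y)^2\le4\Lambda\Delta$. Sum over $k\le N$ and apply (11) at $\bar u$. This gives
$$
\tfrac14\|v-\bar u\|^2\le(1+4KN\Lambda)\Delta .
$$

**Conclusion.** For the random target of Theorem 4, Step 1 and Fubini's theorem show that the hypothesis of Step 2 fails with probability at most $6NY/(\sigma\Lambda)$. Choose $\Lambda=6NY/(\sigma p)$. Since $\sigma\le R$, we get $\Gamma\le CN^2/(\sigma p)$, and (18) is the asserted estimate.

By Step 2, the targets with $\|\zeta\|\le R$ and more than one global minimizer lie in
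$$
\bigcup_{k\le N}\ \bigcap_{\Lambda\in\mathbb N}\big(L^2\setminus G_{k,\Lambda}\big).
$$
By Step 1, the $k$-th set in this union is null on every line parallel to $e_k$. As in §5, the union is null for any nondegenerate Gaussian measure when $(e_k)$ is an eigenbasis of its covariance. This proves uniqueness for almost every target. ∎

## 7. Two examples

In both examples $\Omega=(0,1)^2$, $\nu=1$ and $\zeta=0$. The state equation is $-\Delta y=u$ with $y=0$ on $\partial\Omega$.

### 7.1 Condition (AS) can fail on a set of positive measure

Let $Q\subset\Omega$ be compact, nowhere dense and of positive measure. Choose disjoint balls $B_j\subset\Omega\setminus Q$, all within one compact subset of $\Omega$, such that every neighbourhood of every point of $Q$ contains one of them.

Let $\chi_j\in C_c^\infty(B_j)$ have a zero at which its gradient does not vanish. Choose $c_j>0$ so small that $\bar q=\sum_jc_j\chi_j$ is smooth and $|\bar q|<1$. Put
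$$
\alpha=0,\quad\beta=1,\quad\bar u=\max(\bar q,0),\quad y_d=y_{\bar u}-\Delta\bar q,\quad L=\tfrac12(y-y_d)^2 .
$$
Then $\bar\varphi=-\bar q$. So $\bar u$ solves this strongly convex problem and satisfies (SSC).

Every cell whose interior meets $Q$ contains a kink of $\bar u$ between active and inactive points. These cells have total measure at least $|Q|$ on every mesh, so (AS) fails. Theorem 2 still gives $E\le Ch^2$.

### 7.2 Exceptional targets exist

**Proposition 14.** There is a $C^\infty$ integrand $L$ for which the problem has exactly one stationary point $\bar u$, and yet
$$
\|\bar y-\bar y_h\|\ge\frac{c}{|\log h|}
$$
for all small $h$ and all $\bar u_h\in S_h(0)$.

*Proof.* Let $\bar y=2\sin(\pi x_1)\sin(\pi x_2)$, the normalized first Dirichlet eigenfunction. Its eigenvalue is $\lambda=2\pi^2$. Define $\gamma\in C^\infty(\mathbb R)$ by $\gamma(0)=\gamma'(0)=0$ and $\gamma''(t)=e^{-1/t^2}$. Take
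$$
\beta=-\alpha=3\lambda,\qquad L(x,y)=-\tfrac12\lambda^2y^2+\gamma(y-\bar y(x)).
$$
Then
$$
J(u)=\tfrac12\big(\|u\|^2-\lambda^2\|y_u\|^2\big)+\int_\Omega\gamma(y_u-\bar y)
$$
is convex and nonnegative. It vanishes only at $\bar u=\lambda\bar y$, which is therefore the only stationary point.

Let $\bar u_h\in S_h(0)$. We may assume $\|\bar y_h-\bar y\|\le\frac12$, so that $t=(\bar y_h,\bar y)\ge\frac12$. Put $\theta=\|\bar y_h-\bar y\|_{L^\infty}$. Testing discrete stationarity with $0\in U_h$ gives
$$
\|\bar u_h\|^2-\lambda^2\|\bar y_h\|^2\le-\big(\gamma'(\bar y_h-\bar y),\bar y_h\big)\le Ce^{-1/\theta^2}.
$$
We have $(\bar u_h,\bar y_h)=\|\nabla\bar y_h\|^2$, and the second eigenvalue is $5\pi^2$. So the left side equals
$$
\|\bar u_h-\lambda\bar y_h\|^2+2\lambda\big(\|\nabla\bar y_h\|^2-\lambda\|\bar y_h\|^2\big)\ \ge\ \tfrac65\lambda\,\|\nabla(\bar y_h-t\bar y)\|^2 .
$$

On a disc around the centre of $\Omega$, the function $\bar y$ is uniformly concave. There $|\nabla\bar y(x)-\nabla\bar y(x')|\ge c|x-x'|$. Since $\nabla\bar y_h$ is constant on each cell, every cell $T$ in this disc contributes at least $ch^2|T|$ to $\|\nabla(\bar y_h-t\bar y)\|^2$. Hence $ch^2\le Ce^{-1/\theta^2}$, and so $\theta^2\ge c/|\log h|$ for small $h$.

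Put $z=y_{\bar u_h}-\bar y$. By (F2), $\|z\|_{L^\infty}\ge\theta-Ch$. Agmon's inequality $\|z\|_{L^\infty}^2\le C\|z\|\,\|z\|_2$ and (F1) give $\|z\|\ge c/|\log h|$. Finally, $\|\bar y_h-\bar y\|\ge\|z\|-Ch^2$ by (F2). ∎
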